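\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Sharp Sobolev Threshold for Well-Posedness and Smoothing of the Vlasov-Poisson-Landau System}
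\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-species Vlasov-Poisson-Landau system in the whole space, for every $-3\le\gamma\le1$, with data in $H^s_xL^2_v\cap L^2_xH^r_v$ having finitely many velocity moments. Away from vacuum, the largest open set of exponents on which the system is well posed is given by $0<r<3s$ together with $s>3/2$ or $1/s+1/r<1$. On this set, large solutions exist locally and are instantly regularized, and small perturbations of a Maxwellian exist globally and decay. Outside its closure there is norm inflation. The threshold for spatial regularity is therefore $s=4/3$, and the density may be unbounded. For Coulomb collisions the endpoint $s=4/3$ is ill posed. If vacuum is allowed, every $s<3/2$ is ill posed.

\paragraph{Keywords} Vlasov-Poisson-Landau system, low regularity, smoothing effect, norm inflation.
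\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model and Equation.}
Let $F_\pm(t,x,v)\ge0$, with $x,v\in\R^3$, be the distributions of ions and electrons in a collisional plasma. With all physical constants equal to one, they solve
\begin{equation}\label{vpl}
\begin{gathered}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\\
E=-\nabla_x\phi,\qquad \nabla_x\cdot E=\int_{\R^3}(F_+-F_-)\,dv.
\end{gathered}
\end{equation}
Convolutions and unlabelled derivatives will always act in $v$. The Landau operator is
\begin{equation*}
Q(G,F)=\nabla\cdot\big((a*G)\nabla F-(b*G)F\big)=(a*G):\nabla^2F+\fc[G]F,
\end{equation*}
where
\begin{equation*}
a(z)=|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z)=\nabla\cdot a(z)=-2|z|^\gamma z,\qquad \fc[G]=-\nabla\cdot(b*G).
\end{equation*}
Throughout, $-3\le\gamma\le1$. One has $\fc[G]=2(\gamma+3)|z|^\gamma*G$ for $\gamma>-3$, and $\fc[G]=8\pi G$ in the Coulomb case $\gamma=-3$. We write
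\begin{equation*}
F_\pm=\mu+g_\pm,\qquad \mu=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad h=g_++g_-,\qquad d=g_+-g_-,
\end{equation*}
and $g=(g_+,g_-)$. When $d=0$, \eqref{vpl} reduces to the Landau equation.

Global solutions near $\mu$ were constructed by Guo \cite{Guo02,Guo12} on the torus, and by Strain-Zhu \cite{SZ} and Wang \cite{Wang} in the whole space. Polynomial tails are treated in \cite{CDL}. For the smoothing effect of the Landau equation, see \cite{CDH,HS}. Our starting point is the work of Deng \cite{Deng}, which gives global existence, time decay and smoothing for \eqref{vpl} when $-3\le\gamma\le1$ and $\mu^{-1/2}g_0$ is small in a weighted space $H^3_{x,v}$.

Finding the optimal space of data is stated as an open problem by Duan-Liu-Sakamoto-Strain \cite{DLSS}, who solve the Landau equation in the Wiener algebra in $x$. Deng-Duan \cite{DD} extend this to \eqref{vpl} for $\gamma\ge-2$. Flynn \cite{Flynn} proves local well-posedness of the Coulomb system on the torus for large data in a weighted space $H^s_xL^2_v\cap L^2_xH^r_v$ with $s>5/2$. He remarks that his method may reach $s>3/2$, but fails below that value because it relies on $H^s_x\subset L^\infty_x$. Outside the Sobolev scale and without the field, \cite{HST} treats bounded data, and \cite{CNY} uses norms that are critical for the kinetic scaling. Sharp Sobolev thresholds are known for the cutoff Boltzmann equation \cite{CH,CGSZ}, which is semilinear. For \eqref{vpl} we know of no earlier Sobolev well-posedness result with $s<3/2$, and of no norm inflation result.

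In this paper we determine the Sobolev exponents for which \eqref{vpl} is well posed, up to part of the boundary of the region.

\paragraph{Notations.}
Put $\T=\partial_t+v\cdot\nabla_x$ and $\jb v=(1+|v|^2)^{1/2}$. We write $\|\cdot\|$ for the norm of $L^2_{x,v}$ or $L^2_x$, and
\begin{equation*}
\|u\|_l=\|\jb v^lu\|,\qquad |u|_l=\|\jb v^lu\|_{L^2_v},\qquad Z_1=L^2_vL^1_x,\qquad H^{s,r}=H^s_xL^2_v\cap L^2_xH^r_v .
\end{equation*}
The space $\HH=\HH^{s,r}_l$ consists of the pairs $(g,E)$ that satisfy the second line of \eqref{vpl} and have finite norm
\begin{equation*}
\|(g,E)\|_{\HH}=\|g\|_{H^{s,r}}+\|g\|_l+\|E\|.
\end{equation*}
We call $u$ \emph{smooth} if all $\jb v^N\partial^\alpha_{x,v}u$ belong to $L^2_{x,v}$, continuously in $t$. The region of exponents is
\begin{equation*}
\mathcal R=\Big\{(s,r):\ 0<r<3s,\ \text{ and }\ s>\frac32\ \text{ or }\ \frac1s+\frac1r<1\Big\}.
\end{equation*}
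Its projection on the $s$ axis is $(4/3,\infty)$. For $(s,r)\in\mathcal R$ let $\theta=s/r$. Then $\theta>1/3$ and $s>1+\min\{\theta,1/2\}$.

Let $(k,\eta)$ be dual to $(x,v)$, and let $\delta=\delta(s,r)>0$ be small. We use the Fourier multipliers
\begin{equation*}
\sK=\jb k,\qquad \sH=\jb\eta,\qquad \Lambda=\sK+\sH^{1/\theta},\qquad \Theta=\sH+\sK^{(1-\delta)/2}\sH^{-1/2}.
\end{equation*}
Fix $\chi\in C_c^\infty$ with $\sum_{n\in\mathbb Z^3}\chi(v-n)=1$, and set $\chi_n=\chi(v-n)$ and $u_n=\chi_nu$. Then $\|u\|^2_{H^{s,r}}\approx\sum_n\|\Lambda^su_n\|^2$. On a time interval of length $T\le1$, with $\|\cdot\|_{L^2}$ the norm of $L^2_{t,x,v}$, define
\begin{gather*}
\|u\|_{X^\sigma}=\sup_t\|\Lambda^\sigma u\|+\|\Lambda^\sigma\Theta u\|_{L^2},\qquad
\|u\|_{Y_l}=\sup_t\|u\|_l+\|\jb v^{l-3}\nabla u\|_{L^2},\\
[u]_{\sigma,N}=\sup_n\jb n^N\|u_n\|_{X^\sigma},\qquad
\{u\}_{\sigma,N}=\sup_n\jb n^N\|\Lambda^\sigma u_n\|_{L^2},\\
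Z(u)=\sup_t\|u\|_{H^{s,r}}+[u]_{s,-3}+\|u\|_{Y_l}.
\end{gather*}
A \emph{solution} is a distributional solution of \eqref{vpl} with $F_\pm\ge0$, $(g,E)\in C_t\HH$, and $Z(g)<\infty$ locally in time. The condition that excludes vacuum is
\begin{equation}\label{nv}
F_{0,+}(x,v)\ge\kappa\mu(v)\qquad\text{for }x\in\R^3,\ |v|\le2,
\end{equation}
for some $\kappa\in(0,1]$. Constants may depend on $\gamma,s,r,l,\kappa$.

\paragraph{Main results.}
We begin with global existence.

\begin{Thm}\label{main1}
Let $-3\le\gamma\le1$ and $(s,r)\in\mathcal R$, and let $l\ge l_0(\gamma,s,r)$. Let $F_{0,\pm}\ge0$, and assume \eqref{nv} if $s\le3/2$. If $\epsilon=\|(g_0,E_0)\|_{\HH}$ is small enough, then \eqref{vpl} has a unique global solution, and
\begin{equation*}
\sup_{t\ge0}\|(g,E)(t)\|_{\HH}\lesssim\epsilon .
\end{equation*}

(1) If $\epsilon'=\|\jb v^lg_0\|_{Z_1}$ is finite, then $\|g(t)\|_{H^{s,r}}+\|E(t)\|\lesssim(\epsilon+\epsilon')(1+t)^{-3/4}$.

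(2) If $\|g_0\|_{l'}$ is finite for every $l'$, then $\sup_{t\ge\tau}\|\partial^\alpha_{t,x,v}g(t)\|_N<\infty$ for all $\tau>0$, $\alpha$ and $N$.
\end{Thm}

The case $s=r=3$ contains the data of \cite[Theorem 1.1]{Deng}. We need neither smallness in $Z_1$ nor $E_0\in L^1$. The smoothing statement makes no assumption on the solution, whereas \cite[Theorem 1.2]{Deng} makes one for $\gamma\le-2$. Our conclusions concern $F-\mu$ with polynomial weights; we do not reprove the Gaussian-weighted bounds of \cite{Deng} or its faster decay of the high-order energy.

The main point is the range $4/3<s\le3/2$. It includes, for example, small multiples of $g_{0,\pm}=|x|^{-p}e^{-|x|^2}\mu$ with $0<p<1/6$. For such data the density and the diffusion matrix are unbounded.

Under \eqref{nv}, the local theory and the smoothing effect need no smallness.

\begin{Thm}\label{main2}
Let $-3\le\gamma\le1$, $(s,r)\in\mathcal R$ and $l\ge l_0(s,r)$. Let $F_{0,\pm}\ge0$ and $D=\|(g_0,E_0)\|_{\HH}<\infty$. Assume either \eqref{nv}, or that $s>3/2$ and $D$ is small. There is $T>0$, depending on the data only through $\kappa$ and an upper bound for $D$, such that the following holds.

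(1) There is a unique solution on $[0,T]$, and $Z(g)+\sup_t\|E\|\le CD$. It depends continuously on such data, from $\HH$ to $C([0,T];\HH)$. It is smooth if the data are smooth.

(2) For all $m,N$ there is $l'=l'(m,N,s,r)$ such that, for $0<\tau\le T$,
\begin{equation*}
\sup_{\tau\le t\le T}\|\jb v^Ng(t)\|_{H^m_{x,v}}\le C(D+\|g_0\|_{l'}).
\end{equation*}
Here $C$ depends also on $\tau,m,N$ and an upper bound for $D+\|g_0\|_{l'}$.
\end{Thm}

The last theorem shows that the region $\mathcal R$ is sharp, and that \eqref{nv} cannot be dropped for $s<3/2$.

\begin{Thm}\label{main3}
Let $-3\le\gamma\le1$, $s>0$ and $r,l\ge0$. Assume one of the following:
\begin{itemize}
\item[(a)] $r>3s$;
\item[(b)] $r\le3s$, $s<3/2$ and $1/s+1/r>1$;
\item[(c)] $r\le3s$, $s<3/2$, $1/s+1/r=1$ and $\gamma=-3$.
\end{itemize}
Then for every $\epsilon>0$ there are a time $\tau\in(0,\epsilon)$ and smooth data $g_{0,+}=g_{0,-}$, with $F_{0,\pm}\ge\mu$ and $\|(g_0,0)\|_{\HH}\le\epsilon$, such that any smooth solution on $[0,\tau]$ satisfies
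\begin{equation*}
\|g(\tau)\|_{H^{s,r}}\ge\epsilon^{-1}.
\end{equation*}
If $F_{0,\pm}\ge\mu$ is weakened to $F_{0,\pm}\ge0$, the same holds for all $0<s<3/2$ and all $r\ge0$.
\end{Thm}

For these data, either the smooth solution breaks down before time $\tau$ or its norm inflates. In both cases the conclusion of Theorem \ref{main2}(1) is false. The theorem covers the whole complement of $\overline{\mathcal R}$, and in particular every $s<4/3$.

For Coulomb collisions, well-posedness holds for some $r$ if and only if $s>4/3$. In that case the corner $(4/3,4)$ is invariant under $g\mapsto\lambda^2g(\lambda^2t,\lambda^3x,\lambda v)$, the scaling of $\T g=\Delta g+Q(g,g)$. We do not decide the remaining boundary points of $\mathcal R$.

We now describe the main ideas. For $s<3/2$ the coefficient $a*h$ is unbounded, so it cannot be treated as a perturbation of $a*\mu$. However, it is a velocity average, and it gains almost half a derivative in $x$ in $L^2_t$. The weight $\Theta$ records this gain together with the velocity diffusion. We obtain both from one energy estimate for the full operator, which needs no uniform upper bound on the diffusion matrix.

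The multiplier in that estimate is of the type used in \cite[Section 5]{Deng} and in the commutator method of \cite{JLT}. Averaging was used to lower the Sobolev exponent for the Vlasov-Poisson system in \cite{JT}. The new ingredient is the commutator bound of Lemma \ref{bil}. It trades one $v$ derivative of the solution against half an $x$ derivative of the coefficient, and this produces the condition $1/s+1/r<1$.

Norm inflation comes from the same interaction. Thin beams passing through one point have a small norm, but there they make the diffusion coefficient oscillate in $x$. This oscillation is transferred to a packet of slow particles. Such beams were used by Chen-Holmer \cite{CH} for the Boltzmann loss term.

Section 2 contains the product estimates. Theorem \ref{main2} is proved in Section 3. Section 4 treats the linearized system, and Section 5 proves Theorem \ref{main1}. Theorem \ref{main3} is proved in Section 6.

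\section{Preliminaries}

Fix $(s,r)\in\mathcal R$. For small $\delta$ we have $\Lambda^{1/4}\lesssim\Theta\lesssim\Lambda^{\theta+1/2}$. H\"older's inequality gives
\begin{equation}\label{time}
\|\Lambda^\sigma\Theta^{1-2\delta}u\|_{L^2}\le T^\delta\|u\|_{X^\sigma},\qquad
\|\Lambda^\sigma u\|_{L^2}\lesssim T^\delta\|u\|_{X^{\sigma-\delta}}.
\end{equation}
Since $\Lambda^{-1}\Theta\lesssim\sH$, we have $[u]_{-1,l-3}\lesssim\|u\|_{Y_l}$. Interpolating for each $n$, we find for $-1<\sigma'<\sigma$ that
\begin{equation}\label{interp}
[u]_{\sigma',N'}\lesssim[u]_{\sigma,N}^{1-\alpha}\|u\|_{Y_l}^\alpha,\qquad \alpha=\frac{\sigma-\sigma'}{\sigma+1},\qquad\text{if }(1-\alpha)N+\alpha(l-3)\ge N'.
\end{equation}
Thus any gain of regularity pays for any fixed loss of weight, once $l$ is large.

\begin{Lem}\label{bil}
Let $\delta$ be small, depending only on $(s,r)$. Let $\sigma\ge0$ and $\bar\sigma=\max\{s,\sigma\}$, and let $M(k,\eta)$ satisfy
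\begin{equation}\label{symb}
|M|+\sH|\nabla_\eta M|+\Lambda|\nabla_kM|\lesssim\Lambda^\sigma .
\end{equation}
For functions $\fa,\fb$ of $(t,x,v)$ put $C_\sigma=\|\sH^2\fa\|_{X^\sigma}+\|\sH\fb\|_{X^\sigma}$. Then
\begin{align}
\|[M,\fa]\nabla u\|_{L^2}+\|\Lambda^\sigma(\fb u)\|_{L^2}&\lesssim T^\delta C_{\bar\sigma-\delta}\|u\|_{X^{\sigma-\delta}},\label{b1}\\
\|\fa\nabla u\|_{L^2}+\|\fb u\|_{L^2}&\lesssim T^\delta C_{-\delta}\|u\|_{X^{s-\delta}},\label{b2}\\
\|\widehat\fb\|_{L^2_tL^1_{k,\eta}}&\lesssim T^\delta\|\sH\fb\|_{X^{s-\delta}}.\label{b3}
\end{align}
If $\fa,\fb$ depend only on $v$, then \eqref{b1} holds with $C_{\bar\sigma-\delta}$ replaced by their norms in $H^N_v$, for large $N$.
\end{Lem}

\begin{proof}
{\bf Step 1. Two frequency inequalities.}
Let $\zeta=(k,\eta)$ be the frequency of $u$ and $\zeta'$ that of the coefficient. Primes denote evaluation at $\zeta'$. Put $\oL=\max\{\Lambda,\Lambda'\}$, $\uL=\min\{\Lambda,\Lambda'\}$ and
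\begin{equation*}
\sV=\big(\min\{\sK,\sK'\}\min\{\sH,\sH'\}\big)^{3/2},\qquad
\Xi=\sH+\sH'+(\sK/\sH)^{1/2}+(\sK'/\sH')^{1/2}.
\end{equation*}
Since $\theta>1/3$, we have $\Xi\gtrsim\oL^{1/3}$. We claim that, for some $\delta_0=\delta_0(s,r)>0$,
\begin{align}
\sV\,\sH'^{-1}&\lesssim\uL^s\,\oL^{-\delta_0}\,\Xi,\label{f1}\\
\sV\,\sH\,\sH'^{-2}&\lesssim\min\big\{\Lambda^s,\ \uL^s\,\oL/\sK'\big\}\,\oL^{-\delta_0}\,\Xi\qquad\text{if }\sH'\le\sH.\label{f2}
\end{align}
The left side of \eqref{f1} is at most $\uL^{3/2}\Xi^{1/2}\lesssim\uL^{3/2}\oL^{-1/6}\Xi$. This suffices because $s>4/3$.

For \eqref{f2}, choose $\vartheta\in(0,1]$ with $\vartheta\theta<1$ and $s_1:=\frac32+\vartheta(\theta-\frac12)<s$. One can take $\vartheta=1$ if $\theta<1/2$, and $\vartheta$ small otherwise. From $\Xi\ge\sH$, $\Xi\ge(\sK'/\sH')^{1/2}$ and $\sH\le\Lambda^\theta$ we get
\begin{equation*}
\frac{\sV\,\sH\,\sH'^{-2}}{\Xi}\le\min\{\Lambda,\sK'\}^{3/2}\,\frac{\sH\,\sH'^{-1/2}}{\Xi}
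\le\min\{\Lambda,\sK'\}^{3/2}\big(\Lambda^\theta\sK'^{-1/2}\big)^\vartheta=:P .
\end{equation*}
Since $\sH'\le\sH$, we have $\oL\approx\Lambda+\sK'$. If $\sK'\ge\Lambda$, then $P=\Lambda^{s_1}(\Lambda/\sK')^{\vartheta/2}$. If $\sK'\le\Lambda$, then $P\le\Lambda^{s_1}$ and $P\sK'/\Lambda=\sK'^{s_1}(\sK'/\Lambda)^{1-\vartheta\theta}$. In both cases \eqref{f2} follows for small $\delta_0$.

{\bf Step 2. The symbol of the commutator.}
We next show that
\begin{equation}\label{comm}
|M(\zeta+\zeta')-M(\zeta)|\,\sH\,\sH'^{-2}\lesssim\oL^\sigma\Big(\sH'^{-1}+\mathbf 1_{\sH'\le\sH}\,\frac{|k'|}{\oL}\,\sH\,\sH'^{-2}\Big).
\end{equation}
If $\sH'\ge\sH/2$, the bound on $|M|$ is enough. Otherwise, changing $\eta$ by $\eta'$ changes $M$ by $O(\oL^\sigma\sH'/\sH)$. Changing $k$ by $k'$ changes it by $O(\oL^{\sigma-1}|k'|)$; here use the gradient bound if $|k'|\le\Lambda/2$, and the bound on $|M|$ if not. This proves \eqref{comm}.

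For coefficients independent of $x$ we have $k'=0$. The last assertion of the lemma then follows from \eqref{comm}, Young's inequality and \eqref{time}.

{\bf Step 3. Summation.}
Note that $\oL^\sigma\uL^s\le\Lambda^\sigma\Lambda'^{\bar\sigma}$. Regard the left sides of \eqref{b1} and \eqref{b2} as bilinear expressions in $u$ and in $\sH^2\fa$ or $\sH\fb$. By \eqref{f1}--\eqref{comm}, their symbols are bounded by $\Lambda^\sigma\Lambda'^{\bar\sigma}W$ and $\Lambda^sW$ respectively, where $W=\sV^{-1}\oL^{-\delta_0}\Xi$.

We have $\Xi\le\oL^{\delta/2}(\Theta+\Theta')$, and $\sV,\Theta,\Theta'$ are bounded by fixed powers of $\oL$. For $\delta\ll\delta_0$ it follows that
\begin{equation*}
W\lesssim\sV^{-1-\delta}(\Lambda\Lambda')^{-\delta}\big(\Theta^{1-2\delta}+\Theta'^{1-2\delta}\big).
\end{equation*}
The kernel $\sV^{-1-\delta}$ is square integrable on $\{\zeta+\zeta'=\zeta_0\}$, uniformly in $\zeta_0$. By Cauchy-Schwarz it defines a bounded map $L^2\times L^2\to L^2$. Estimate the factor carrying $\Theta^{1-2\delta}$ by \eqref{time}, and the other factor in $L^\infty_tL^2$. This gives \eqref{b1} and \eqref{b2}.

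Finally, \eqref{f1} with $\zeta=\zeta'$ gives $\sH^{-1}\lesssim(\sK\sH)^{-3(1+\delta)/2}\Lambda^{s-\delta}\Theta^{1-2\delta}$, which implies \eqref{b3}.
\end{proof}

By the continuity equation, the field of a solution is
\begin{equation}\label{amp}
E(t)=E_0-\int_0^t\nabla_x\Delta_x^{-1}\nabla_x\cdot\mathsf j\,dt',\qquad \mathsf j=\int v\,d\,dv.
\end{equation}
For a general $g$ we take \eqref{amp} as the definition of $E$. We set
\begin{equation*}
G_\sigma=[g]_{\sigma,10}+\|E_0\|_{H^{\sigma+1/2}}.
\end{equation*}

\begin{Lem}\label{coef}
Let $\psi(v)$ be supported within a fixed distance of $n\in\mathbb Z^3$, with derivatives bounded independently of $n$. For every real $\sigma$,
\begin{equation*}
\|\sH^2(\psi\,a*h)\|_{X^\sigma}+\|\sH(\psi\,b*h)\|_{X^\sigma}+\|\sH(\psi E)\|_{X^\sigma}\lesssim\jb n^3G_\sigma .
\end{equation*}
\end{Lem}

\begin{proof}
In $\psi\,a*h_m$ the kernel may be cut off smoothly to a fixed neighbourhood of $n-m$. The kernel $a$ is homogeneous of degree $\gamma+2\in[-1,3]$. Hence the Fourier transform of the truncated kernel is $O(\jb{n-m}^3\sH^{-2})$. For $b$ it is $O(\jb{n-m}^3\sH^{-1})$. Multiplication by $\psi$ is bounded in all the norms involved, by Peetre's inequality. Now sum over $m$.

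For the field, $|\widehat{\mathsf j}(k)|\lesssim\sum_m\jb m\int\sH^{-N}|\widehat g_m|\,d\eta$ for every $N$. Hence $\mathsf j$, and then $E$, is $O(G_\sigma)$ in $L^\infty_tH^\sigma_x\cap L^2_tH_x^{\sigma+(1-\delta)/2}$. Since $\widehat\psi$ decays rapidly, this gives the bound for $\psi E$.
\end{proof}

For a weight $e^{\varphi(v)}$ and $U=e^\varphi u$, we will use the identity
\begin{equation}\label{ident}
\int\nabla\cdot(A\nabla u-Bu)\,e^{2\varphi}u\,dv=\int\Big(-A\nabla U\cdot\nabla U+(A\nabla\varphi+B)\cdot\nabla\varphi\,U^2+UB\cdot\nabla U\Big)dv.
\end{equation}
Using a smooth cutoff, split $b=b_1+b_2$, with $b_1$ supported in $|z|\le2$ and $b_2$ in $|z|\ge1$.

\begin{Lem}\label{large}
Let $F(v)\ge0$, $A=a*F$ and $\rho=\int F\,dv$.

(i) If $\int\jb w^5F\,dw+\sup_v\jb v^6\int_{|z|\le2}|z|^{-2}F(v-z)\,dz\le\N$, then
\begin{gather*}
Av\cdot v\lesssim\N\jb v^{\gamma+2},\qquad |b_1*F|\lesssim\N\jb v^{-6},\qquad
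\operatorname{tr}A=2\rho\jb v^{\gamma+2}+O(\N\jb v^{\gamma+1}),\\
v\cdot(b_2*F)=-2\rho\jb v^{\gamma+2}+O(\N\jb v^{\gamma+1}),\\
-\nabla\cdot(b_2*F)=2(\gamma+3)\rho\jb v^\gamma+O(\N\jb v^{\gamma-1}).
\end{gather*}

(ii) Let $\mathfrak w=(e+|v|^2)^{-m/2}$ with $m\ge4$ and $0\le e\le1$. Wherever $e+|v|^2\ge1$, one has $Q(F,\mathfrak w)\le C_m\|\jb v^{10}F\|_{L^\infty}\mathfrak w$.

(iii) If $F\ge\kappa'$ on a subset of $B_1$ of measure at least $|B_{1/2}|$, then $A\ge c\kappa'\jb v^{-3}I$.
\end{Lem}

\begin{proof}
For (i), note that $a(v-w)v\cdot v=a(v-w)w\cdot w\le|v-w|^{\gamma+2}|w|^2$. The expansions follow from the mean value theorem on $|w|\le|v|/2$, and from the two bounds on $F$ on the complement.

For (ii), write
\begin{equation*}
\frac{Q(F,\mathfrak w)}{\mathfrak w}=\frac{m(m+2)Av\cdot v}{(e+|v|^2)^2}-\frac{m\operatorname{tr}A}{e+|v|^2}+\fc[F].
\end{equation*}
The distribution $\nabla\cdot b_1$ is a finite measure. So by (i) and $\gamma\le1$, this expression equals $-2(m-\gamma-3)\rho\jb v^\gamma+O(\|\jb v^{10}F\|_{L^\infty})$.

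For (iii) and $|\xi|=1$, use $a(v-w)\xi\cdot\xi=|v-w|^\gamma\operatorname{dist}(w,v+\R\xi)^2$, and discard the $w$ in a thin tube around $v+\R\xi$.
\end{proof}

\section{Local Existence and Regularity}

Put $\kappa'=\frac\kappa4\min_{B_1}\mu$, with $\kappa=1$ if \eqref{nv} is not assumed. We call a smooth $g$ \emph{admissible} if $F_\pm\ge0$ and
\begin{equation}\label{ell}
\big|\{v\in B_1:F_+(t,x,v)\ge\kappa'\}\big|\ge|B_{1/2}|\qquad\text{for all }t,x.
\end{equation}
Given such a $g$ and $E_0\in H^\infty$, set $F=F_++F_-$ and
\begin{equation*}
A=a*F,\qquad B_\pm=b*F\pm E,\qquad \mathcal P^g_\pm u=\T u-\nabla\cdot(A\nabla u-B_\pm u).
\end{equation*}
With this notation, \eqref{vpl} reads
\begin{equation}\label{geq}
\mathcal P^g_\pm g_\pm=\nabla\cdot S^g_\pm,\qquad S^g_\pm=(a*h)\nabla\mu-(b*h\pm E)\mu .
\end{equation}
By Lemma \ref{coef} and \eqref{time},
\begin{equation}\label{source}
\{S^g\}_{\sigma,N}\lesssim T^\delta G_{\sigma-\delta}\qquad\text{for all }\sigma,N.
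\end{equation}

\begin{Lem}\label{lin}
Let $g$ be admissible. For smooth $u_0$ and $S$, the problem $\mathcal P^g_\pm u=\nabla\cdot S$, $u(0)=u_0$, has a unique smooth solution. For $l\ge2$,
\begin{equation}\label{L1}
\|u\|_{Y_l}\lesssim\exp\big(CT^{2\delta}(1+G_{s-\delta})^2\big)\big(\|u_0\|_l+\{S\}_{0,l+5}\big).
\end{equation}
For $\sigma,N\ge0$, $\bar\sigma=\max\{s,\sigma\}$ and $n\in\mathbb Z^3$,
\begin{multline}\label{L2}
\sup_t\|\Lambda^\sigma u_n\|+\jb n^{-3}\|u_n\|_{X^\sigma}\\
\lesssim\|\Lambda^\sigma u_n(0)\|+\jb n^{-N}\Big(T^\delta(1+G_{\bar\sigma-\delta})[u]_{\sigma-\delta,N+6}+\{S\}_{\sigma,N+3}\Big).
\end{multline}
\end{Lem}

\begin{proof}
Replace $A,B_\pm$ by $A^R=\omega_RA$ and $B^R=\omega_RB_\pm$, where $\omega_R=\jb{v/R}^{-3}$ and $R\ge1$. In the variables $(x-tv,v)$ this gives a degenerate parabolic equation whose coefficients are bounded with all their derivatives. The same is true after conjugation by $\jb v^N$. Such equations are solvable in $H^\infty$; see \cite{OR}. So the truncated problem has a smooth solution.

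We prove \eqref{L1} and \eqref{L2} uniformly in $R$. By \eqref{interp} and absorption, they bound every $[u]_{\sigma,N}$, so we can let $R\to\infty$. The proofs also apply with $\omega_R=1$, which gives uniqueness. By Lemma \ref{large}(iii), $A\gtrsim\jb v^{-3}$ and $A^R\gtrsim\jb v^{-6}$.

{\bf Step 1. Estimate with weight.}
Since $F\ge0$, Lemma \ref{large}(i) applies at each $(t,x)$ with a multiple of
\begin{equation}\label{NN}
\N(t)=1+\|E\|_{L^\infty_x}+\sum_m\jb m^6\|\sH^{-1}\widehat h_m\|_{L^1_{k,\eta}},\qquad \|\N\|_{L^2_t}\lesssim T^\delta(1+G_{s-\delta}).
\end{equation}
The last bound follows from \eqref{b3} and Lemma \ref{coef}.

Use \eqref{ident} with $e^\varphi=\jb v^l$. The terms containing $b_1*F$ are at most $\frac12A^R\nabla U\cdot\nabla U+C\N^2U^2$. For $B_2=b_2*F\pm E$, integrate $\omega_RUB_2\cdot\nabla U$ by parts. The coefficient of $U^2$ is then
\begin{equation*}
\omega_R\Big(\frac{l^2Av\cdot v}{\jb v^4}+\Big(\frac l{\jb v^2}+\frac{3}{2(R^2+|v|^2)}\Big)v\cdot B_2-\frac12\nabla\cdot B_2\Big)\le-(2l-\gamma-3)\,\omega_R\rho\jb v^\gamma+C\N .
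\end{equation*}
This is at most $C\N$. The source contributes at most $C\|S\|_{l+3}(\|\jb v^{-3}\nabla U\|+\|U\|)$. Gronwall's inequality gives \eqref{L1}.

{\bf Step 2. The multiplier.}
Let $\chi_0\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\begin{equation*}
q=\sK^{-1-\delta}\,\big(k\cdot\nabla_\eta\sH^{1+\delta}\big)\,\chi_0\big(\sH/\sK^{1/3}\big).
\end{equation*}
On the support of $q$ we have $\Lambda\approx\sK$, so $q$ satisfies \eqref{symb} with $\sigma=0$. The Hessian of $\sH^{1+\delta}$ is at least $\delta\sH^{-1}I$. Where $\sH\ge\sK^{1/3}$ or $|k|\le1$, we have $\sK/\sH+\Theta^2\lesssim\sH^2$. Hence
\begin{equation*}
k\cdot\nabla_\eta q\ge c\,\Theta^2-C\sH^2 .
\end{equation*}
Fix $n$. Let $\lambda=c_1\jb n^{-6}$ and $M=\Lambda^\sigma(1+c_2\lambda q)$, with $c_1,c_2>0$ small. Then $M\approx\Lambda^\sigma$, and \eqref{symb} holds uniformly in $n$.

We have $|k\cdot\nabla_\eta\log\Lambda|\lesssim\sH^{1/\theta-1}$, and $1/\theta-1<2$. So $1+\sH^{1/\theta-1}\lesssim\Lambda^{-2\delta}\Theta^{2-4\delta}$ for small $\delta$, and
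\begin{equation}\label{pos}
M\,k\cdot\nabla_\eta M+\tfrac\lambda2|\eta|^2M^2\ge c\lambda\Lambda^{2\sigma}\Theta^2-C\Lambda^{2\sigma-2\delta}\Theta^{2-4\delta}.
\end{equation}

{\bf Step 3. Estimate with derivatives.}
Let $0\le\psi_n\le1$ be a cutoff at $n$ that equals $1$ on the support of $\chi_n$. Put $A_{(n)}=\psi_nA^R+(1-\psi_n)I$, so that $A_{(n)}\ge\lambda I$. Then $\T u_n=\nabla\cdot(A_{(n)}\nabla u_n+S_1)+S_0$, where
\begin{equation*}
S_1=-2uA^R\nabla\chi_n-\chi_n(B^Ru-S),\qquad S_0=u\,\nabla\cdot(A^R\nabla\chi_n)+\nabla\chi_n\cdot(B^Ru-S).
\end{equation*}
Apply $M$ and pair with $Mu_n$. In Fourier variables $v\cdot\nabla_x$ becomes $-k\cdot\nabla_\eta$, so
\begin{multline*}
\frac12\frac d{dt}\|Mu_n\|^2+\big((M\,k\cdot\nabla_\eta M)u_n,u_n\big)+\big(A_{(n)}\nabla Mu_n,\nabla Mu_n\big)\\
=-\big([M,A_{(n)}]\nabla u_n+MS_1,\nabla Mu_n\big)+(MS_0,Mu_n).
\end{multline*}
By \eqref{pos} and \eqref{time},
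\begin{multline*}
\sup_t\|\Lambda^\sigma u_n\|+\lambda^{1/2}\|\Lambda^\sigma\Theta u_n\|_{L^2}\lesssim\|\Lambda^\sigma u_n(0)\|+T^\delta\|u_n\|_{X^{\sigma-\delta}}\\
+\lambda^{-1/2}\big(\|[M,A_{(n)}]\nabla u_n\|_{L^2}+\|\Lambda^\sigma(S_0,S_1)\|_{L^2}\big).
\end{multline*}
Recall that $\nabla\cdot A=b*F$. Thus every coefficient of $u$ in $S_0,S_1$ is a sum of terms covered by Lemma \ref{coef}, and of localized functions of $v$ of size $O(\jb n^3)$. Only the $u_m$ and $S_m$ with $|m-n|\lesssim1$ occur. Now \eqref{b1} gives \eqref{L2}.
\end{proof}

The estimate \eqref{L1}, and \eqref{L2} with $\sigma=0$, remain valid for weak solutions $u\in Y_{l'}$ with $\jb v^{l'}S\in L^2$, if $l'$ is large compared with $l$ and $N$. To see this, mollify in $x$. The commutators with the smooth coefficients tend to zero in weighted $L^2$.

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{interp} we can fix $l_1$, and then $l_0\gg l_1$, so that for $l\ge l_0$,
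\begin{equation}\label{ZZ}
[u]_{-\delta,10}\lesssim Z_0(u):=[u]_{0,-3}+\|u\|_{Y_{l_1}},\qquad [u]_{s-\delta/2,\,2l_1+20}\lesssim Z(u).
\end{equation}
The Poisson equation and interpolation give $\|E_0\|_{H^{s+1/2}}\lesssim D$. Hence $G_{s-\delta/2}\lesssim D+Z(g)$.

{\bf Step 1. Iteration for smooth data.}
Let the data be smooth. If \eqref{nv} is assumed, we will use only that $F_{0,+}\ge2\kappa'$ for $|v|\le1$. For an admissible $g$, let $u$ solve $\mathcal P^g_\pm u_\pm=\nabla\cdot S^g_\pm$ with $u(0)=g_0$.

Use \eqref{source}, \eqref{L1}, and \eqref{L2} with $\sigma=s$ and $N=2$, summing squares in $n$. Provided the exponential in \eqref{L1} is at most $2$, we obtain
\begin{equation*}
Z(u)\le C_1D+CT^\delta\big(1+D+Z(g)\big)Z(u)+CT^\delta\big(D+Z(g)\big).
\end{equation*}
For small $T$, therefore, $Z(g)\le2C_1D$ implies $Z(u)\le2C_1D$.

We check that $u$ is admissible. The functions $\tilde F_\pm=\mu+u_\pm$ solve $\mathcal P^g_\pm\tilde F_\pm=0$. The proof of \eqref{L1}, applied to their negative parts, shows that $\tilde F_\pm\ge0$. Hence
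\begin{equation*}
(\T+E\cdot\nabla-A:\nabla^2)\tilde F_+=\fc[F]\tilde F_+\ge0.
\end{equation*}
Under \eqref{nv}, the maximum principle on $\{|v|\le1\}$ gives
\begin{equation*}
\tilde F_+\ge2\kappa'\Big(1-|v|^2-C\int_0^t\N\,dt'\Big).
\end{equation*}
By \eqref{NN}, this implies \eqref{ell} for small $T$. If instead $s>3/2$ and $D$ is small, then $\|u\|_{L^\infty_{t,x}L^2(B_1)}\lesssim D$, and \eqref{ell} follows from Chebyshev's inequality.

Starting from $g^{(0)}=0$, we thus obtain admissible iterates with $Z(g^{(i)})\le2C_1D$. On the same interval, \eqref{L1} gives
\begin{equation}\label{mom}
\|g^{(i)}\|_{Y_{l'}}\le C_{l'}(D+\|g_0\|_{l'})\qquad\text{for all }l'.
\end{equation}
By \eqref{interp}, and then \eqref{L2} with $\sigma$ increasing in steps of $\delta$, every $[g^{(i)}]_{\sigma,N}$ is bounded in $i$.

{\bf Step 2. Differences.}
Let $u,u'$ be the images of two iterates $g,g'$. Then $\mathcal P^{g'}_\pm(u_\pm-u'_\pm)=\nabla\cdot S$, with
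\begin{equation*}
S=\big(a*(h-h')\big)\nabla(\mu+u_\pm)-\big(b*(h-h')\pm(E-E')\big)(\mu+u_\pm).
\end{equation*}
By \eqref{b2}, Lemma \ref{coef} and \eqref{ZZ}, we have $\{S\}_{0,2l_1+10}\lesssim T^\delta(1+D)Z_0(g-g')$. Lemma \ref{lin} with $\sigma=0$ gives $Z_0(u-u')\le\frac12Z_0(g-g')$ for small $T$. So the iterates converge to a smooth admissible solution of \eqref{geq} and \eqref{amp}. The continuity equation propagates the Poisson equation.

The same computation applies to a smooth admissible solution $g'$ and an arbitrary solution $g$, with different data. After subdividing the time interval, it gives
\begin{equation}\label{diff}
Z_0(g-g')+\sup_t\|E-E'\|\le C\big(\|g_0-g_0'\|_{l_1}+\|E_0-E_0'\|\big),
\end{equation}
where $C$ depends only on bounds for $Z(g)$, $Z(g')$ and the data in $\HH$.

{\bf Step 3. General data.}
Cut off $g_0/\mu$ to $|v|\lesssim i$, mollify in $(x,v)$ at a sufficiently small scale, and multiply by $\mu$. This gives smooth $\tilde g^i\to g_0$ in $H^{s,r}$ and in $\|\cdot\|_l$, with $\mu+\tilde g^i_\pm\ge0$. To restore the low frequencies of the charge, set
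\begin{equation}\label{approx}
e^i=\mathbf 1_{|D_x|\le1}\int(d_0-\tilde d^i)\,dv,\qquad g_0^i=(1-\|e^i\|_{L^\infty})\,\big(\tilde g^i_++\mu e^i,\ \tilde g^i_-\big).
\end{equation}
Then $e^i\to0$ in $H^\infty$, and $(g_0^i,E_0^i)\to(g_0,E_0)$ in $\HH$. Also $\mu+g^i_{0,\pm}\ge\frac12(\mu+\tilde g^i_\pm)$ for large $i$. So Step 1 applies. By \eqref{diff}, the solutions $(g^i,E^i)$ form a Cauchy sequence in $C_tL^2$.

To upgrade the convergence, fix $\omega>0$ and a smooth $\bar g_0$ within $\omega$ of $g_0$ in $H^{s,r}$ and in $\|\cdot\|_l$. Let $\bar g^i$ solve $\mathcal P^{g^i}\bar g^i=\nabla\cdot S^{g^i}$ with data $\bar g_0$. As in Step 1, $Z(g^i-\bar g^i)\lesssim\omega$ for large $i$. By \eqref{L1}, by \eqref{L2} with $\sigma=s+\delta/2$, and by \eqref{ZZ},
\begin{equation*}
\sup_{i,t}\big(\|\Lambda^{s+\delta/2}\bar g^i\|+\|\bar g^i\|_{l+1}\big)<\infty .
\end{equation*}
Hence the tails of $g^i$ at high frequency and at large velocity are uniformly small, and the sequence converges in $C_t\HH$.

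By \eqref{b2} the limit is a solution, and by \eqref{diff} it is the only one. The argument applies to every convergent sequence of smooth data satisfying the assumptions of Step 1. A diagonal argument then gives continuous dependence. This proves (1).

{\bf Step 4. Smoothing.}
It is enough to treat smooth solutions. By \eqref{mom} and \eqref{interp}, for each $N$ there is $l'$ with $[g]_{s-\delta,N}\lesssim D+\|g_0\|_{l'}$.

Suppose that such bounds hold for $[g]_{\sigma,N}$ on $[t_0,T]$, for some $\sigma\ge s-\delta$ and every $N$. By \eqref{time},
\begin{equation*}
\int_{t_0}^T\sum_n\jb n^{2N}\|\Lambda^{\sigma+\delta}g_n\|^2\,dt\lesssim[g]^2_{\sigma,N+2}.
\end{equation*}
Given a small $\tau'>0$, choose $t_1\in[t_0,t_0+\tau']$ at which the integrand is at most its mean over that interval. The Poisson equation bounds $\|E(t_1)\|_{H^{\sigma+1/2}}$ by $C(\|E(t_1)\|+[g]_{\sigma,10})$. Then \eqref{L2} and \eqref{source}, started at $t_1$, bound $[g]_{\sigma+\delta,N}$ on $[t_1,T]$ for every $N$. Finitely many such steps prove (2).
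\end{proof}

\section{Macroscopic Estimate}

The sum and the difference of the two species satisfy
\begin{align}
\T h&=\mathcal L_1h+Q(h,h)-E\cdot\nabla d,& \mathcal L_1&=2Q(\mu,\cdot)+2Q(\cdot,\mu),\label{heq}\\
\T d-2E\cdot v\mu&=\mathcal L_2d+Q(h,d)-E\cdot\nabla h,& \mathcal L_2&=2Q(\mu,\cdot).\label{deq}
\end{align}
Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections in $L^2(\mu^{-1}dv)$ onto $\operatorname{span}\{\mu,v\mu,|v|^2\mu\}$ and $\operatorname{span}\{\mu\}$. They are given by moments, so they act on polynomially weighted spaces. Write $h^\perp=h-\Pi_1h$, $d^\perp=d-\Pi_2d$ and $\bar A=a*\mu$.

We use two facts from \cite{Guo02}; see also \cite[Lemma 2.1]{Deng}. First,
\begin{equation}\label{Abar}
\bar A\xi\cdot\xi\approx\jb v^\gamma(|\xi|^2+|v\wedge\xi|^2).
\end{equation}
Second, if $\Pi_iu=0$ and $U=\mu^{-1/2}u$, then
\begin{equation}\label{guo}
-\int\mathcal L_iu\;u\,\mu^{-1}dv\gtrsim\int\big(\bar A\nabla U\cdot\nabla U+\jb v^{\gamma+2}U^2\big)dv .
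\end{equation}
We transfer \eqref{guo} to the polynomial weights
\begin{equation*}
w=w_\ell=(2\pi)^{3/4}\Big(1+\frac{|v|^2}{2\ell}\Big)^{\ell/2},
\end{equation*}
which increase to $\mu^{-1/2}$ as $\ell\to\infty$. With $U=wu$, put
\begin{equation*}
(u,u')_w=\int u\bar u'w^2dv,\qquad |u|_D^2=\int\big(\bar A\nabla U\cdot\nabla\bar U+\jb v^\gamma|U|^2\big)dv .
\end{equation*}
Note that $|u|_{10}\lesssim|u|_D$ uniformly for $\ell\ge12$. In this section $o(1)$ refers to $\ell\to\infty$.

\begin{Lem}\label{coer}
There is $c>0$ such that, for all large $\ell$, $-\Re(\mathcal L_iu,u)_w\ge c|u|_D^2$ whenever $\Pi_iu=0$. For each polynomial $p$,
\begin{equation}\label{small}
(u,p\mu)_w=\int up\,dv+o(1)|u|_D,\qquad\text{and}\qquad(\mathcal L_iu,p\mu)_w=o(1)|u|_D\ \text{ if }p\mu\in\ker\mathcal L_i .
\end{equation}
\end{Lem}

\begin{proof}
We may take $u$ real. We have $b*\mu=-\bar Av$ and $\nabla\log w=\varsigma v/2$, where $\varsigma=(1+|v|^2/2\ell)^{-1}$. By \eqref{ident},
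\begin{equation*}
-(Q(\mu,u),u)_w=\int\big(\bar A\nabla U\cdot\nabla U+V_\ell U^2\big)dv,\qquad V_\ell=\frac\varsigma2\Big(1-\frac\varsigma2\Big)\bar Av\cdot v-\frac12\fc[\mu].
\end{equation*}
Here $V_\ell\ge(c\min\{|v|^2,\ell\}-C)\jb v^\gamma$. Since $w\mu\le\mu^{1/2}$, we also have
\begin{equation*}
|(Q(u,\mu),u)_w|\lesssim|u|_5\,|\mu^{1/8}U|_0\lesssim|U|_{-2}^2.
\end{equation*}
Therefore, with $C$ and $R$ independent of large $\ell$,
\begin{equation}\label{gard}
-(\mathcal L_iu,u)_w\ge|u|_D^2-C\|U\|^2_{L^2(B_R)} .
\end{equation}

Suppose the first assertion is false. Then along a sequence $\ell\to\infty$ there are $u_\ell$ with $\Pi_iu_\ell=0$, $|u_\ell|_D=1$ and $-(\mathcal L_iu_\ell,u_\ell)_w\le o(1)$. A subsequence of $w_\ell u_\ell$ converges, weakly in $H^1_{loc}$ and strongly in $|\cdot|_{-2}$, to some $U$. By \eqref{gard}, $U\ne0$.

The moments and the nonlocal term pass to the limit. By Fatou's lemma, $u=\mu^{1/2}U$ satisfies $\Pi_iu=0$, the right side of \eqref{guo} is finite, and the left side is nonpositive. This contradicts \eqref{guo}.

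For \eqref{small}, note that $p(\mu w^2-1)\to0$ pointwise with two derivatives, under polynomial bounds that are uniform in $\ell$. In the second assertion, use $\int p\,\mathcal L_iu\,dv=0$ and move the derivatives onto $p(\mu w^2-1)$. Both assertions then follow by dominated convergence.
\end{proof}

\begin{Lem}\label{lyap}
Let $\ell$ be large. There are quadratic forms $\E_k(u)\approx|u|_\ell^2$, uniformly in $k$, such that every solution of $\partial_tu+iv\cdot k\,u=\mathcal L_1u+f$ satisfies
\begin{equation*}
\frac d{dt}\E_k+c\,\D_k\lesssim|f|^2_{\ell+2}+|\Pi_1f|_0\,\E_k^{1/2},\qquad \D_k=|u^\perp|^2_{\ell-3/2}+\frac{|k|^2}{\sK^2}|\Pi_1u|_0^2 .
\end{equation*}
\end{Lem}

\begin{proof}
Let $\mathcal Q_k=(u,u)_w$ for $|k|>1$. For $|k|\le1$, let $\mathcal Q_k=\int|\Pi_1u|^2\mu^{-1}dv+(u^\perp,u^\perp)_w$. We claim that
\begin{equation}\label{Qk}
\frac d{dt}\mathcal Q_k+c|u^\perp|_D^2\le o(1)\frac{|k|^2}{\sK^2}|\Pi_1u|_0^2+C_\ell\big(|f|_{\ell+2}\D_k^{1/2}+|\Pi_1f|_0\,|u|_\ell\big).
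\end{equation}
For $|k|>1$ the transport term drops out, and \eqref{Qk} follows from Lemma \ref{coer}. For $|k|\le1$ the transport terms are $2\Re$ of
\begin{equation*}
-\int iv\cdot k\,u^\perp\,\overline{\Pi_1u}\,\mu^{-1}dv-(iv\cdot k\,\Pi_1u,u^\perp)_w+\big(\Pi_1(iv\cdot k\,u),u^\perp\big)_w .
\end{equation*}
This real part would vanish if $w^2$ were $\mu^{-1}$. By \eqref{small}, it is $o(1)|k|(|\Pi_1u|_0+|u^\perp|_D)|u^\perp|_D$. So \eqref{Qk} holds in this case too.

The macroscopic part is recovered from thirteen moments, as in \cite{Kaw}. Write
\begin{gather*}
\Pi_1u=\big(\mathsf n+\mathsf u\cdot v+\mathsf e(|v|^2-3)\big)\mu,\\
\Sigma=\int\Big(v\otimes v-\frac{|v|^2}3I\Big)u\,dv,\qquad \mathsf q=\int v(|v|^2-5)u\,dv .
\end{gather*}
Up to errors $O(\sK|u^\perp|_{10}+|f|_{10})$, these moments satisfy
\begin{gather*}
\partial_t\mathsf n=-ik\cdot\mathsf u,\qquad\partial_t\mathsf u=-ik(\mathsf n+2\mathsf e),\qquad\partial_t\mathsf e=-\tfrac i3k\cdot\mathsf u,\\
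\partial_t\Sigma=-i\big(k\otimes\mathsf u+\mathsf u\otimes k-\tfrac23(k\cdot\mathsf u)I\big),\qquad\partial_t\mathsf q=-10ik\mathsf e .
\end{gather*}
Hence $\mathcal I_k=\sK^{-2}\Re\big(i\mathsf e\,k\cdot\bar{\mathsf q}+2i(k\otimes\mathsf u):\bar\Sigma+i\mathsf n\,k\cdot\bar{\mathsf u}\big)$ satisfies
\begin{equation*}
\frac d{dt}\mathcal I_k+c\frac{|k|^2}{\sK^2}|\Pi_1u|_0^2\le C\big(|u^\perp|_{10}^2+|f|_{10}^2\big),
\end{equation*}
with constants independent of $\ell$. Take $\E_k=\mathcal Q_k+c'\mathcal I_k$, first with $c'$ small and then with $\ell$ large.
\end{proof}

\section{Global Existence}

Fix an integer $m\ge\max\{16,s+1,r+1\}$. Fix $\ell$ large enough for Section 4 and for Step 1 below. We also take it so large that Theorem \ref{main2}, with exponents $(m,m)$ and weight $\ell$, gives smoothing into $H^{m+1}_{x,v}$. Let $l\ge4\ell+40$. Put
\begin{equation*}
h^0=\mathbf 1_{|D_x|\le1}\Pi_1h,\qquad h^1=h-h^0.
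\end{equation*}
With hats now denoting the Fourier transform in $x$ only, define
\begin{equation*}
\E=\int\E_k(\widehat h)\,dk\approx\|h\|_\ell^2,\qquad \D=\int\D_k(\widehat h)\,dk\approx\|\nabla_xh^0\|^2+\|h^1\|^2_{\ell-3/2}.
\end{equation*}

\begin{Lem}\label{apriori}
Let a smooth solution on $[t_0,t_1]$, with $t_0\le1$, satisfy $\|(g,E)\|_{\HH^{m,m}_l}\le\epsilon_1$, where $\epsilon_1$ is small. Then, with constants independent of $t_1$,
\begin{gather}
\|d\|_\ell+\|E\|\lesssim\epsilon_1(1+t)^{-6},\qquad \frac d{dt}\E+c\,\D\lesssim\epsilon_1^3(1+t)^{-3},\label{A1}\\
\|g(t)\|_{l'}+\|E(t)\|\le C_{l'}\big(\|g(t_0)\|_{l'}+\|E(t_0)\|+\epsilon_1^{3/2}\big)\qquad\text{for every }l'\ge\ell .\label{A2}
\end{gather}
\end{Lem}

\begin{proof}
By interpolation, $\|\jb v^{2\ell+20}g\|_{H^8}\lesssim\epsilon_1$. In particular $|g|\lesssim\epsilon_1\jb v^{-10}$.

{\bf Step 1. The field.}
As observed by Wang \cite{Wang}, equation \eqref{deq} is fully dissipative. We first bound its nonlinear terms. From $a(z)\xi\cdot\xi=|z|^\gamma|z\wedge\xi|^2$ and \eqref{Abar} we get $|(a*h)\xi\cdot\xi|\lesssim\epsilon_1\bar A\xi\cdot\xi$. Then \eqref{ident}, and Lemma \ref{large}(i) for the positive and negative parts of $h$, give $|(Q(h,d),d)_w|\le C_\ell\epsilon_1|d|_D^2$. Also $|(E\cdot\nabla h,d)_w|\le C_\ell\epsilon_1|E||d|_D$.

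Let $\|d\|_D^2=\int|d|_D^2\,dx$ and $\D_d=\|d\|_D^2+\|E\|^2$. By Lemma \ref{coer} and \eqref{amp},
\begin{equation*}
\frac d{dt}\big(\|wd\|^2+2\|E\|^2\big)+c\|d^\perp\|_D^2\le\big(o(1)+C_\ell\epsilon_1\big)\D_d .
\end{equation*}
Let $\varrho=\int d\,dv$, so that $\|\nabla_xE\|=\|\varrho\|$. The first moment of \eqref{deq} is
\begin{equation*}
\partial_t\mathsf j+\nabla_x\varrho-2E=-\nabla_x\cdot\int v\otimes v\,d^\perp dv+\int v\big(\mathcal L_2d^\perp+Q(h,d)\big)dv+E\int h\,dv .
\end{equation*}
It gives
\begin{equation*}
-\frac d{dt}(E,\mathsf j)+\frac12\big(\|\varrho\|^2+\|E\|^2\big)\le C\|d^\perp\|_D^2+C_\ell\epsilon_1\D_d.
\end{equation*}
Put $\E_d=\|wd\|^2+2\|E\|^2-c'(E,\mathsf j)$. Choosing $c'$ small, then $\ell$ large, then $\epsilon_1$ small, we obtain
\begin{equation}\label{Ed}
\frac d{dt}\E_d+c\,\D_d\le0 .
\end{equation}
Interpolating $\|d\|_\ell$ between $\|d\|_{\ell-3/2}$ and $\|d\|_{\ell+18}$ gives $\D_d\gtrsim\E_d(\E_d/\epsilon_1^2)^{1/12}$. So $\E_d\lesssim\epsilon_1^2(1+t)^{-12}$, which is the first part of \eqref{A1}. It follows that
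\begin{equation}\label{Einf}
\|E\|_{L^\infty}\lesssim\|E\|^{1/2}\|E\|_{H^4}^{1/2}\lesssim\epsilon_1(1+t)^{-3}.
\end{equation}

{\bf Step 2. The sum.}
We have
\begin{equation}\label{QQ}
|Q(u,u')|_{\ell+2}\lesssim\|\jb v^{10}u\|_{H^2_v}\|\jb v^{\ell+5}u'\|_{H^2_v}.
\end{equation}
Since $h^0$ has frequencies $|k|\le1$, we have $\|h^0\|_{L^\infty_xL^2_v}\lesssim\D^{1/2}$. Interpolation gives $\|\jb v^{\ell+10}h^1\|^2_{H^4}\lesssim\epsilon_1\|h^1\|$. Together these show that $\|Q(h,h)\|_{\ell+2}\lesssim\epsilon_1\D^{1/2}$.

Moreover $\Pi_1Q(h,h)=0$, and $\|E\cdot\nabla d\|_{\ell+2}\lesssim\epsilon_1^2(1+t)^{-3}$. Lemma \ref{lyap} now gives the second part of \eqref{A1}.

{\bf Step 3. The highest moment.}
The functions $u_\pm=g_\pm-h^0/2$ satisfy $\|u\|^2\lesssim\D+\D_d$. Since $\mathcal L_1h^0=0$, they solve
\begin{equation*}
\mathcal P^g_\pm u_\pm=f_\pm:=-\tfrac12\T h^0+Q\big(h^1,\mu+\tfrac12h^0\big)+\tfrac12Q(h^0,h^0)\mp E\cdot\nabla\big(\mu+\tfrac12h^0\big).
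\end{equation*}
Every term of $f$ has Gaussian decay in $v$, and $\partial_th^0=-\mathbf 1_{|D_x|\le1}\Pi_1(v\cdot\nabla_xh+E\cdot\nabla d)$. Hence $\|f\|_{2l'}^2\lesssim\D+\D_d$.

Use \eqref{ident} with $e^\varphi=\jb v^{l'}$, and integrate its last term by parts. By Lemma \ref{large}(i), the coefficient of $U^2$ is at most
\begin{equation*}
-(2l'-\gamma-3)\rho\jb v^\gamma+C_{l'}\jb v^{\gamma-1}+l'|E|,\qquad\text{where }\rho\ge1.
\end{equation*}
The sum of the first two terms is negative outside a ball. Therefore
\begin{equation*}
\frac d{dt}\|u\|_{l'}^2\le C_{l'}\big(\D+\D_d+\|E\|_{L^\infty}\|u\|^2_{l'}\big).
\end{equation*}
Now \eqref{A2} follows from \eqref{A1}, \eqref{Ed}, \eqref{Einf} and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
{\bf Step 1. Continuation.}
Take first the smooth data \eqref{approx}. For large $l$, Theorem \ref{main2} gives a time $t_0\in(0,1]$, independent of small $\epsilon$, at which the solution is $O(\epsilon)$ in $\HH_l^{m+1,m+1}$.

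Let $\mathcal M(t)=\|(g,E)(t)\|_{\HH^{m,m}_\ell}$. As long as $\mathcal M(t)$ is small, Theorem \ref{main2} with exponents $(m,m)$ continues the solution for a fixed time $T_1$. On that interval $\mathcal M\lesssim\mathcal M(t)$, and $\|g(t+T_1)\|_{H^{m+1}}\lesssim\mathcal M(t)$. By interpolation,
\begin{equation}\label{rec}
\mathcal M(t+T_1)\le\tfrac12\mathcal M(t)+C\big(\|g(t+T_1)\|_\ell+\|E(t+T_1)\|\big).
\end{equation}
Under the hypothesis of Lemma \ref{apriori}, \eqref{A2} and \eqref{rec} give $\|(g,E)\|_{\HH^{m,m}_l}\le C_2(\epsilon+\epsilon_1^{3/2})$. With $\epsilon_1=4C_2\epsilon$, the continuity argument closes. So the solution is global and of size $O(\epsilon)$.

For general data, pass to the limit by continuous dependence, using the exponents $(s,r)$ on $[0,t_0]$ and $(m,m)$ afterwards. Uniqueness follows from \eqref{diff}, applied on successive intervals.

Under the assumption of (2), every $\|g(t)\|_{l'}$ is bounded for $t\ge0$, by \eqref{mom} and \eqref{A2}. Theorem \ref{main2}(2), applied on intervals of fixed length, bounds all weighted derivatives in $(x,v)$ uniformly for $t\ge\tau$. Time derivatives are then bounded using \eqref{geq} and \eqref{amp}. This proves (2).

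{\bf Step 2. Time decay.}
We again work with the data \eqref{approx}. They satisfy $\sup_k|\widehat h_0(k)|_\ell\lesssim\epsilon'$. Let
\begin{equation*}
\mathfrak m(t)=\sup_{t'\le t}\ \sup_{|k|\le1}\E_k\big(\widehat h(t',k)\big).
\end{equation*}
The nonlinearity in \eqref{heq} is $\nabla\cdot S$, with $S=(a*h)\nabla h-(a*\nabla h)h-Ed$. It satisfies
\begin{equation*}
\sup_k|\widehat S|_{\ell+2}\lesssim(\|g\|_{\ell+5}+\|E\|)(\|g\|_{\ell+5}+\|\nabla g\|_{\ell+5}).
\end{equation*}
The right side is $O(\epsilon^2)$ in $L^2(0,t_0)$. By \eqref{gard}, it follows that $\mathfrak m(t_0)\lesssim(\epsilon+\epsilon')^2$.

For $t\ge t_0$, \eqref{QQ} and interpolation give $\sup_k|\widehat{Q(h,h)}|_{\ell+2}\lesssim\epsilon\,\E^{1/2}$. Also $\sup_k|\widehat{E\cdot\nabla d}|_{\ell+2}\lesssim\epsilon^2(1+t)^{-6}$. Lemma \ref{lyap} then yields
\begin{equation*}
\mathfrak m(t)\lesssim(\epsilon+\epsilon')^2+\epsilon^2\mathcal X(t),\qquad \mathcal X(t)=\sup_{t_0\le t'\le t}(1+t')^{3/2}\E(t').
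\end{equation*}

We finish by Fourier splitting \cite{Sch}. For $0<R\le1$, split $h^0$ at $|k|=R$ and $h^1$ at $\jb v^3=R^{-2}$. This gives
\begin{equation*}
\E\lesssim R^{-2}\D+R^3(\mathfrak m+\epsilon^2),
\end{equation*}
which also holds trivially for $R>1$. Take $R^2=C/(1+t)$ with $C$ large. Then \eqref{A1} gives
\begin{equation*}
\frac d{dt}\E+\frac2{1+t}\E\lesssim(\mathfrak m+\epsilon^2)(1+t)^{-5/2}.
\end{equation*}
Hence $\mathcal X\lesssim(\epsilon+\epsilon')^2+\epsilon^2\mathcal X$, and so $\|g\|_\ell+\|E\|\lesssim(\epsilon+\epsilon')(1+t)^{-3/4}$. By \eqref{rec}, $\mathcal M$ decays at the same rate. This proves (1).
\end{proof}

\section{Norm Inflation}

In this section $g_{0,+}=g_{0,-}$. For a smooth solution, the weighted energy estimate for \eqref{deq} and \eqref{amp} shows that $d$ and $E$ remain zero. Then $F=2\mu+h\ge0$ satisfies $\T F=Q(F,F)$, that is,
\begin{equation}\label{land}
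\T h=Q(F,h)+2Q(h,\mu).
\end{equation}
We will apply the maximum principle to the quotient of a solution and a positive barrier. This is legitimate because $\jb v^Nh\to0$ as $|x|+|v|\to\infty$, for every $N$.

\begin{proof}[Proof of Theorem \ref{main3} in cases (b) and (c)]
{\bf Step 1. A model problem.}
Write $y=(y',y_3)\in\R^2\times\R$. Fix $0\le U_0(y,\xi)\in C_c^\infty$, not identically zero. Fix $0\le\phi_1(y')\in C_c^\infty$, equal to $1$ on the support of $U_0$. Let $\psi$ be a smooth probability density on $\mathbb S^2$, supported near $e_3$. For $\nu\ge1$ put
\begin{equation*}
\Phi(y')=(1+\cos\nu y_1)\phi_1(y'),\qquad \mathsf A(y)=\int_{\mathbb S^2}a(\sigma)\,\Phi\Big(y'-y_3\frac{\sigma'}{\sigma_3}\Big)\psi(\sigma)\,d\sigma .
\end{equation*}
Let $U$ be the bounded solution of
\begin{equation}\label{model}
\partial_tU=\mathsf A(y):\nabla_\xi^2U,\qquad U(0)=U_0 .
\end{equation}
It is unique, since for each $y$ the coefficients are constant and nonnegative.

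As $\psi$ concentrates at $e_3$, $U(1)$ tends in $L^2$ to $\exp\big((1+\cos\nu y_1)\Delta_{\xi'}\big)U_0$. The pairing of this function with $e^{i\nu y_1}U_0$ has a nonzero limit as $\nu\to\infty$. So its norm in $\dot H^s_yL^2_\xi$ tends to infinity. Given $R\ge1$, we can therefore fix $\nu$ and $\psi$ with
\begin{equation}\label{big}
\|U(1)\|_{\dot H^s_yL^2_\xi}\ge R .
\end{equation}

{\bf Step 2. The data.}
In case (b), choose $\beta\in[1/3,1/2)$ with $s-1<\beta\le s/r$. In case (c), let $\beta=s-1=s/r$, which lies in $[1/3,1/2)$. For $L\to\infty$ put
\begin{equation*}
\lambda=L^\beta,\qquad\alpha=(\log L)^{1/2},\qquad\tau=\frac1{\alpha\lambda^2},\qquad\omega=\frac{L\tau}\lambda .
\end{equation*}
Then $L\tau\to\infty$, $\lambda^{-1}\le\omega\to0$, and $\lambda^r\le L^s$.

Choose a radial profile $\varpi\ge0$ with $\int\varpi(t)t^{\gamma+4}dt=1$, a number $\varkappa$ and a weight $\fb$, as follows.
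\begin{itemize}
\item In case (b), $\varpi\in C_c^\infty(1/2,1)$ is fixed, $\varkappa=1$ and $\fb=\jb v^{-10}$.
\item In case (c), $\varkappa=(\log L)^{-1/2}$ and $\fb=\varkappa^2\lambda^2\jb{\lambda v}^{-2}\jb v^{-8}$. The profile $\varpi$ is a multiple of $t^{-2}$, cut off smoothly on dyadic scales to $(L\tau)^{-1/2}\le t\le1$. By the normalization, the multiple is comparable to $\varkappa^2$.
\end{itemize}
Let $0\le\phi_2\in C_c^\infty(\R)$ equal $1$ on $[-2,2]$. The beams are
\begin{equation*}
p(t,x,v)=\alpha\,\Phi\Big(L\Big(x'-x_3\frac{v'}{v_3}\Big)\Big)\,\phi_2\Big(\frac{x_3/v_3-t}\tau\Big)\,\psi\Big(\frac v{|v|}\Big)\varpi(|v|).
\end{equation*}
They satisfy $\T p=0$. For $t\le\tau$, each $x$ derivative costs at most $CL$, and each $v$ derivative costs at most $CL\tau\le C\lambda$. Moreover $|\nabla^jp|\lesssim\alpha(L\tau)^j\fb$ and $\|p\|\lesssim\varkappa\alpha\tau^{1/2}L^{-1}$. Hence, for a constant $C_*=C_*(\nu,\psi)$,
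\begin{equation*}
\|p(0)\|_{H^{s,r}}\le\epsilon_L:=C_*\varkappa\,\alpha^{1/2}L^{s-1-\beta}.
\end{equation*}
In both cases $\epsilon_L\to0$.

The slow packet is $u_0=\mathfrak u\,U_0(Lx,\lambda v)$. Its amplitude $\mathfrak u$ is defined by
\begin{equation*}
\mathfrak u\,\lambda^{-3/2}L^{s-3/2}=\epsilon_L,\qquad\text{that is,}\qquad \mathfrak u=C_*\varkappa\,\omega^{1/2}\alpha\lambda^2 .
\end{equation*}
Let $h_0$ be the sum of $J=\lceil R^{-1}\epsilon_L^{-2}\rceil$ copies of $p(0)+u_0$, centred at the points $x_j=10je_1$. Then $h_0\ge0$, and for large $L$,
\begin{equation}\label{datanorm}
\|h_0\|_{H^{s,r}}+\|h_0\|_l\le CJ^{1/2}\epsilon_L\le CR^{-1/2},
\end{equation}
with $C$ independent of $R$. From now on $p$ denotes the sum of its $J$ copies. The copies have disjoint supports, so the pointwise bounds above do not depend on $J$.

{\bf Step 3. A pointwise bound.}
Let $z=h-p$. By \eqref{land},
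\begin{equation*}
\T z=Q(F,z)+f,\qquad f=Q(F,p)+2Q(h,\mu).
\end{equation*}
Define
\begin{equation*}
\fB_0=\lambda^2\jb{\lambda v}^{-10}+\fb+\jb v^{-10},\qquad \fB=\mathfrak u\jb{\lambda v}^{-10}+\omega\alpha\fb+\jb v^{-10}.
\end{equation*}
Then $\fB=o(\alpha)\fB_0$ uniformly as $L\to\infty$. We claim that
\begin{equation}\label{bar}
|z|\lesssim\fB\qquad\text{for }0\le t\le\tau .
\end{equation}
By continuity, it is enough to prove this while assuming $|z|\le\alpha\fB_0$. Under that assumption $F+|h|\lesssim\alpha\fB_0\lesssim\alpha\lambda^2\jb v^{-10}$.

We have $|a*F|\lesssim\alpha$ and $\fc[F]\lesssim\alpha\lambda^2$ for $|v|\le1$, and for all $v$ if $\gamma=-3$. In case (c) the first bound uses $\varkappa^2\log\lambda\lesssim1$. Also $|\nabla^2\fB|\lesssim\lambda^2\fB$. Using Lemma \ref{large}(ii) for $|v|\ge1$ in case (b), we obtain
\begin{equation*}
Q(F,\fB)\le C\alpha\lambda^2\fB=C\tau^{-1}\fB .
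\end{equation*}
On the support of $p$ we have $|v|\ge1/2$ in case (b) and $|v|\ge\lambda^{-1/2}$ in case (c). So $\fc[F]\lesssim\alpha\lambda$ there. Consequently
\begin{equation}\label{res}
\tau|f|\lesssim(\omega^2+\lambda^{-1})\alpha\fb+\jb v^{-10}\lesssim\omega\alpha\fb+\jb v^{-10}.
\end{equation}
The maximum principle gives $|z|\le Ce^{Ct/\tau}\fB$. This proves \eqref{bar}.

{\bf Step 4. Passage to the limit.}
Choose any indices $j=j(L)$. Use the variables $t=\tau t'$, $x=x_j+y/L$, $v=\xi/\lambda$, and set $U_L=z/\mathfrak u$. The right side of \eqref{res} is $o(\mathfrak u)$. So by \eqref{bar}, $U_L$ is bounded. It solves
\begin{equation*}
\partial_{t'}U_L+\omega\,\xi\cdot\nabla_yU_L=\nabla_\xi^2:\Big(\frac{a*F}\alpha U_L\Big)-2\nabla_\xi\cdot\Big(\frac{b*F}{\alpha\lambda}U_L\Big)+\frac{\tau f}{\mathfrak u}.
\end{equation*}
By \eqref{bar} and \eqref{res}, the quantities $a*(2\mu+z)/\alpha$, $b*F/(\alpha\lambda)$ and $\tau f/\mathfrak u$ tend to zero locally uniformly.

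The velocities $v_*$ in the support of $p$ satisfy $|v_*|\gg(L\tau)^{-1}\ge\lambda^{-1}$. Thus, for bounded $(y,\xi)$, the factor $\phi_2$ equals $1$, and $a(v-v_*)=a(v_*)+o(|v_*|^{\gamma+2})$. By the normalization of $\varpi$, we get $a*p/\alpha\to\mathsf A(y)$.

It follows that $U_L\to U$ in $C([0,1];\mathcal D')$, where $U$ solves \eqref{model}. On bounded sets of $\xi$ we have $p=0$ for large $L$, so $h/\mathfrak u$ has the same limit. Let $\phi_3$ be a cutoff to the unit ball. By \eqref{big}, scaling and lower semicontinuity,
\begin{equation*}
\|\phi_3(x-x_j)h(\tau)\|_{H^s_xL^2_v}\ge\tfrac12R\,\epsilon_L
\end{equation*}
for large $L$. This holds for all $j$ at once, because $j(L)$ was arbitrary. Summing squares gives
\begin{equation*}
\|h(\tau)\|_{H^{s,r}}\ge cJ^{1/2}R\,\epsilon_L\ge cR^{1/2},
\end{equation*}
with $c$ independent of $R$. Together with \eqref{datanorm}, this proves the assertion.
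\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} in the remaining cases]
Take nonzero functions $\phi_1(x),\psi(v)\ge0$ in $C_c^\infty$. For a small $\iota>0$ and $L\to\infty$, put $\alpha=L^{-s-\iota}$ and
\begin{equation*}
p_0=\alpha(1+\cos Lx_1)\phi_1(x)\psi(v),\qquad \Psi=e^{-iL(x_1-tv_1)}\phi_1(x-tv)\psi(v).
\end{equation*}
Then $p_0\to0$ in $H^{s,r}$ and in $\|\cdot\|_l$. Also $\T\Psi=0$, and $|\iint p_0\Psi(0)|\approx\alpha$.

Suppose that $L\tau\to\infty$ and $|\iint h\Psi(\tau)|\gtrsim\alpha$. Since $\|\Psi(\tau)\|_{L^2_xH^{-r}_v}\lesssim(L\tau)^{-r}$, it follows that
\begin{equation}\label{low}
\|h(\tau)\|_{H^{s,r}}\gtrsim\alpha(L\tau)^r .
\end{equation}

{\bf Step 1. Case (a).}
Let $h_0=p_0$ and $\tau=L^{-2/3-\iota}$. Lemma \ref{large}(ii) and the maximum principle for \eqref{land} give $|h|\lesssim\alpha\jb v^{-10}$ on $[0,\tau]$. Moving the derivatives onto $\Psi$, we find
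\begin{equation*}
\Big|\frac d{dt}\iint h\Psi\Big|\lesssim\alpha(L\tau)^2.
\end{equation*}
Since $L^2\tau^3\to0$, \eqref{low} applies. Its right side is $L^{r(1/3-\iota)-s-\iota}$. For $r>3s$ and small $\iota$, this tends to infinity.

{\bf Step 2. Data with vacuum.}
Let $s<3/2$. We may assume $r\ge2$, since smaller $r$ is covered by (a) and (b). Let $0\le\phi_0(x)\le1$ be a cutoff at scale $R_0$ that equals $1$ on $B_{R_0}$. Its $H^s$ norm is $O(R_0^{3/2-s})$, so we can fix $R_0$ to make it as small as we wish. Take $\phi_1$ supported in $B_{R_0/4}$, and set
\begin{equation*}
h_0=-2\mu\phi_0+p_0,\qquad\tau=L^{-(2-s)/3}.
\end{equation*}
As in Step 1, $F\lesssim\jb v^{-10}$ on $[0,\tau]$.

Let $\phi_4(x)\ge0$ be smooth, equal to $0$ on $B_{R_0/2}$ and to $1$ outside $B_{R_0}$. Choose $N$ with $\tau^N\le\alpha$, and put
\begin{equation*}
\fB=\jb v^{-10-N}\big(\phi_4+t\jb v\|\nabla_x\phi_4\|_{L^\infty}\big)^N+\alpha\jb v^{-10}.
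\end{equation*}
Then $\T\fB\ge0$. As a function of $v$, $\fB$ is a nonnegative combination of the powers $\jb v^{-m}$ with $10\le m\le10+N$. By Lemma \ref{large}(ii) and the maximum principle, $F\lesssim\fB$. In particular $F\lesssim\alpha\jb v^{-10}$ for $x\in B_{R_0/2}$.

For large $L$ this ball contains the spatial support of $\Psi$. Hence
\begin{equation*}
\Big|\frac d{dt}\iint F\Psi\Big|\lesssim\alpha^2(L\tau)^2.
\end{equation*}
We have $\alpha L^2\tau^3=L^{-\iota}\to0$, and $\iint\mu\Psi$ decays faster than any power of $L$. So \eqref{low} applies. Its right side is $L^{r(1+s)/3-s-\iota}$, which tends to infinity for $r\ge2$ and small $\iota$.
\end{proof}

\end{document}
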